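\documentclass{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\la{\langle}
\def\ra{\rangle}
\def\T{\mathbb{T}}
\def\M{\mathbb{M}}
\def\B{\mathbb{B}}
\def\Aopt{A_{\rm opt}}

\begin{document}

\begin{center}
{\Large\bf Optimal transmission of quantum states with noisy global pulses}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A qubit can be carried along a diamond-shaped spin chain by a train of global pulses. The effect of errors in the pulses has so far been computed for one fixed schedule. We optimize over all schedules. For angle errors of variance $\sigma^2$ and one-step correlation $q$, the best mean amplitude across $K$ cells is $e^{-\gamma(K+1)}$, up to a factor between $1-3\sigma^2$ and $1$. The rate $\gamma$ is found exactly, and for weak noise it is $\frac{\sigma^2}{2}\frac{1-q}{1+q}$. The useful length therefore grows without bound as $q\to1$, with at most twice the usual number of pulses. For weak Gaussian noise the optimal rate is set by the minimum of the spectrum instead of its mean. For independent angle errors, the additional loss due to timing errors is reduced from order $K$ to order $\sqrt K$ over the useful length.
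\end{abstract}

\section{Introduction}

Spin chains can serve as wires between the parts of a quantum processor \cite{Bose}. A uniform chain left to itself transmits imperfectly, but it can be improved by engineering its couplings \cite{Christandl}, by encoding in wave packets \cite{Osborne}, or by acting on its ends \cite{Haselgrove}. Pemberton-Ross and Kay \cite{PK} showed that a diamond-shaped chain transmits perfectly over any distance if it is driven by global pulses. This idea also leads to perfect routing in higher dimensions \cite{PK,KSA}.

Benatti, Floreanini and Karimipour \cite{BFK} computed the fidelity of this protocol when the angles and times of the pulses are random. With independent errors of size $\epsilon$, the quantum advantage is lost after about $\epsilon^{-2}$ cells. Correlated errors are less harmful. For angle errors, however, the gain comes from realizations in which the error happens to stay small: if every error is $\pm\epsilon$, correlations do not help at all. The recent review \cite{AK} refers to this analysis for the robustness of the chain, and we know of no improvement on it. Noisy routing and timing errors in other architectures are studied in \cite{Benedetti,KKT}.

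Here we keep the chain, the pulses and the noise of \cite{BFK}, and ask for the best possible schedule of pulses. For correlated angle errors we prove a bound valid for every schedule, and we give a schedule which meets it up to a factor independent of the length, Eq.~(\ref{main}). No expansion in the noise strength is made. For instance, with errors $\pm0.02$ and correlation $0.99$, the fidelity across $10^4$ cells rises from $0.55$ to more than $0.99$. We also show that timing errors can be largely removed, Eq.~(\ref{indep}), and we find the weak-noise optimum for Gaussian errors with any spectral density, Eq.~(\ref{gauss}).

Several ingredients have earlier sources. Emitting and absorbing a shaped packet goes back to \cite{Cirac}, and removing unwanted terms by random control is the idea of \cite{Viola}. Moving a system to a quiet part of the noise spectrum is the principle of dynamical control \cite{Kofman}, applied perturbatively to spin chains in \cite{Zwick}. Closest to our mechanism is the finding of \cite{Asapanna} that a quantum walk has decoherence-free momenta when its noise is constant over each Floquet period. We average over Markov noise in an enlarged space, as in \cite{Pillet,Hamza}, and use exponential weights, as in \cite{CT}. What is new is the exact optimal rate, with the matching bound and protocol on the finite chain.

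Section 2 recalls the chain and shows how the choice of pulse times can launch a wave packet. Section 3 sets up the average over the noise. Section 4 derives the bounds for independent, correlated and Gaussian noise. Section 5 discusses their scope.

\section{State transfer with wave packets in the diamond chain}

In the single-excitation sector, the chain of \cite{PK} with $N=3K+4$ spins, $K\geq1$, splits into $K+2$ uncoupled sub-chains. We write their orthonormal bases as
\[
\{|1\ra,|b_0\ra\},\qquad \{|a_j\ra,|m_j\ra,|b_j\ra\}\quad(1\leq j\leq K),\qquad \{|a_{K+1}\ra,|N\ra\},
\]
where $|1\ra$ and $|N\ra$ are the excitations of the end spins. The Hamiltonian $H$ couples neighbours within each sub-chain with strength $\sqrt2$, so that $\|H\|=2$. The pair $(b_j,a_{j+1})$, $0\le j\le K$, will be called junction $j$. As in \cite{BFK}, a pulse with error $\theta$ acts on every junction as
\be\label{pulse}
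P(\theta)=\begin{pmatrix} i\sin\theta&\cos\theta\\ \cos\theta& i\sin\theta\end{pmatrix},
\ee
and leaves the other sites and the vacuum unchanged.

A \emph{schedule} consists of any number $M$ of pulses and any waiting times $t_0,\dots,t_M$. Interval $n$ is the one following pulse $n$. The transfer amplitude is
\be\label{psi}
\psi_N=\la N|U_MP(\theta_M)\cdots U_1P(\theta_1)U_0|1\ra,\qquad U_n=e^{-iHt_n}.
\ee
The \emph{standard schedule} has $M=K+1$, $t_0=t_M=\pi/(2\sqrt2)$, and all other $t_n=\pi/2$.

Consider a waiting time $t=\pi/2+k\pi$ with integer $k\ge0$. On the three-site sub-chains it acts as
\be\label{swap}
|a_j\ra\mapsto-|b_j\ra,\qquad |b_j\ra\mapsto-|a_j\ra,\qquad |m_j\ra\mapsto-|m_j\ra,
\ee
whatever $k$ is. On both end sub-chains it acts as $e^{-i\alpha\sigma_x}$ with $\alpha=\sqrt2\,t$, and these angles are dense modulo $2\pi$. In taking a supremum over schedules we may therefore use (\ref{swap}) together with arbitrary end angles $\alpha_0,\dots,\alpha_M$.

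Accurate angles require long waits. These can be avoided with fast gates on the two end spins, which \cite{PK} also assumes. Let $Z$ change the sign of $|1\ra$ and $|N\ra$. Applying $Z$ twice, a time $t'\in[0,\pi]$ apart, in the middle of an interval of length $3\pi/2$ gives $\alpha=\sqrt2(3\pi/2-2t')$. This covers all angles.

Now take real unit vectors $(f_0,\dots,f_K)$ and $(h_{K+1},\dots,h_M)$. Choose $|\alpha_n|\le\pi/2$ by
\be\label{angles}
\sin\alpha_n=\frac{f_n}{\big(\sum_{n'\geq n}f_{n'}^2\big)^{1/2}}\quad(n\leq K),\qquad
\sin\alpha_n=\frac{h_n}{\big(\sum_{n'\leq n}h_{n'}^2\big)^{1/2}}\quad(n>K),
\ee
with $0/0=0$. The products of cosines telescope. If nothing returns to it, site $1$ emits the amplitude $-if_n$ into $b_0$ during interval $n$. An amplitude reaching $a_{K+1}$ with pulse $n$ contributes directly to $\psi_N$ with the factor $-ih_n$. It does no harm that both ends receive the same rotations, since the right end is empty until pulse $K+1$, when emission is over.

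Noise produces waves which bounce off the ends. To remove them, let $J$ change the sign of $|b_0\ra$ and $|a_{K+1}\ra$. In each interval insert $J$ with probability $1/2$, independently, before $U_n$ if $n\le K$ and after $U_n$ if $n>K$. This needs no further control. Indeed, $J$ is $Z$ times an end rotation by $\pi$, while $Z$ commutes with the pulses and reverses the end angles. Moving every $Z$ onto the initial state leaves an ordinary schedule and a known overall sign.

On average, each insertion is the projector $(1+J)/2$, which empties $b_0$ and $a_{K+1}$. The mean over insertions is thus
\be\label{open}
\psi_N^{\rm open}=-\sum_{n>K}\ \sum_{n'\le K}h_n\,G(n,n')\,f_{n'} .
\ee
Here $G(n,n')$ is the amplitude to leave $b_0$ with pulse $n'+1$ and reach $a_{K+1}$ with pulse $n$, visiting neither site in between. For any distribution of the angle errors, at least one choice of insertions has a mean amplitude as large in modulus as that of (\ref{open}).

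\section{Noise in the pulses}

We denote noise averages by $\la\cdot\ra$. Let $A=|\la\psi_N\ra|$, and let $\Aopt$ be its supremum over all schedules. The number $A$ is the concurrence obtained by sending half of a Bell pair. After a fixed phase correction, the fidelity averaged over input states is $F=\frac12+\frac13A+\frac16\la|\psi_N|^2\ra$ \cite{Bose,BFK}. Hence
\be\label{fid}
\frac12+\frac A3+\frac{A^2}6\ \leq\ F\ \leq\ \frac23+\frac A3\ ,
\ee
where $2/3$ is the fidelity of a classical line.

We use the one-step correlations of \cite{BFK}. With probability $q$ one has $\theta_{n+1}=\theta_n$; otherwise $\theta_{n+1}$ is drawn afresh from the law of $\theta_1$. This may be any symmetric law on $[-\pi/4,\pi/4]$, and its variance is $\sigma^2$. In addition, pulse $n$ may be late by $\tau_n$ and the readout by $\tau_{M+1}$. This multiplies $U_n$ by $e^{-iH(\tau_{n+1}-\tau_n)}$, with $\tau_0=0$. The $\tau_n$ form a process of the same type, independent of the angles, with parameters $q_\tau$ and $\sigma_\tau^2$.

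We first average over the angles. Let $\cal L$ be the space of square-integrable functions of $\theta$, with $\Omega$ the constant function $1$ and $\Pi$ the projector onto it. The transition operator is $\T=q+(1-q)\Pi\geq0$. By the Markov property, $\la\psi_N\ra$ is obtained from (\ref{psi}) by treating $P(\theta)$ as a multiplication operator, inserting $\T$ between pulses, and taking the expectation in $\Omega$.

Let $\Gamma$ multiply the $j$-th sub-chain by $e^{\gamma j}$, $0\le j\le K+1$, with $\gamma\ge0$ to be chosen. Both $\Gamma$ and $\T$ commute with the $U_n$, and $\T\Omega=\Omega$. Therefore
\be\label{aver}
\la\psi_N\ra=e^{-\gamma(K+1)}\la N,\Omega|U_M\hat P\cdots U_1\hat PU_0|1,\Omega\ra,\qquad
\hat P=\Gamma\,\T^{1/2}P\,\T^{1/2}\,\Gamma^{-1}.
\ee
Away from the junctions, $\hat P=\T$. At a junction, write the amplitudes on $(b_j,a_{j+1})$ as $(R,-iL)$ before the pulse and as $(iL',R')$ after it. With $c=\cos\theta$ and $s=\sin\theta$, Eq.~(\ref{pulse}) gives
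\be\label{B}
\binom{R'}{L'}=\B\binom RL,\qquad \B=\T^{1/2}\,\M\,\T^{1/2},\qquad
\M=\begin{pmatrix}e^\gamma c&s\\ s&-e^{-\gamma}c\end{pmatrix}.
\ee
The operator $\B$ on ${\cal L}\oplus{\cal L}$ is self-adjoint. If it is a contraction, so is every factor in (\ref{aver}), and thus
\be\label{upper}
\|\B\|\leq1\quad\Longrightarrow\quad \Aopt\leq e^{-\gamma(K+1)} .
\ee
We used only that the $U_n$ are unitaries, independent of the angles, which do not connect different sub-chains. So (\ref{upper}) also holds with timing errors, and with arbitrary local control inside each sub-chain.

For lower bounds we must also average over the times. Assume $\|\B\|\le1$. Define $\Omega_\tau$, $\Pi_\tau$ and $\T_\tau$ as above, put $\Pi_\tau^\perp=1-\Pi_\tau$, and let $E$ be multiplication by $e^{-iH\tau}$. With $V_n=U_n\hat P$ and $v_0=U_0|1,\Omega\ra$, the Markov property gives
\be\label{jitter}
\la\psi_N\ra=e^{-\gamma(K+1)}\la N,\Omega,\Omega_\tau|\,\tilde\T V_M\cdots\tilde\T V_1\,E\,|v_0,\Omega_\tau\ra ,
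\ee
where $\tilde\T=E\T_\tau E^\dagger=q_\tau+(1-q_\tau)\tilde\Pi$ and $\tilde\Pi=E\Pi_\tau E^\dagger$. Since $\|H\|=2$, we have $\|(E^{\pm1}-1)\Pi_\tau\|\le2\sigma_\tau$. Hence
\be\label{proj}
\|\Pi_\tau^\perp\tilde\Pi\|\le2\sigma_\tau,\qquad \|\Pi_\tau(1-\tilde\Pi)\|\le2\sigma_\tau .
\ee
Call a vector $x$ \emph{nearly constant} if $\|x\|\le1$ and $\|\Pi^\perp_\tau x\|\le2\sigma_\tau$. The contractions $V_n$ and $V_n^\dagger$ preserve this property because they commute with $\Pi_\tau$. So does $\tilde\T$, by (\ref{proj}) and convexity.

\section{Optimal fidelity in the presence of noise}

\subsection{Independent noise}

For $q=0$, choose $e^{-\gamma}=\la c\ra$. Then $\B={\rm diag}(1,-e^{-2\gamma})\,\Pi$, and (\ref{upper}) gives $\Aopt\le\la c\ra^{K+1}$. Without timing errors the standard schedule attains this value, so it is exactly optimal. We now show that timing errors, with any $q_\tau$, need cost little more. The reason is that $H$ almost commutes with the pulses on a slowly varying packet.

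Take $W=\lfloor\sqrt K\rfloor$ and $M=K+W$. For $0\le k<W$ set
\[
f_k=h_{K+1+k}=(-1)^k\varphi_k,\qquad \varphi_k=\sqrt{\frac2{W+1}}\,\sin\frac{\pi(k+1)}{W+1},
\]
with all other entries zero. Then $\sum_k(\varphi_{k+1}-\varphi_k)^2\le\pi^2/(W+1)^2$. We use the angles (\ref{angles}) and insert no $J$.

The factor $\Omega$ can be dropped. The operator $\hat P$ then sends $b_j$ to $a_{j+1}$ and $a_{j+1}$ to $e^{-2\gamma}b_j$, so that $\|\hat P-P(0)\|\le2\gamma$. The vectors $v_n=V_nv_{n-1}$ describe a packet which moves rigidly and is completely absorbed:
\be\label{packet}
v_n=-i(-1)^n\sum_{j=1}^K\varphi_{n-j}|b_j\ra\quad(W\le n\le K),\qquad v_M=\pm|N\ra .
\ee
In (\ref{jitter}) we move $E$ to the left, one pulse at a time, using $\tilde\T E|v_n,\Omega_\tau\ra=E|v_n,\Omega_\tau\ra$. This yields
\be\label{tele}
e^{\gamma(K+1)}\la\psi_N\ra=\pm\la\cos\sqrt2\tau\ra+\sum_{n=1}^M\big(E^\dagger z_n,\ w_n(\tau)-w_n(0)\big).
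\ee
Here $(\cdot,\cdot)$ is the scalar product, $w_n(\tau)=e^{iH\tau}V_ne^{-iH\tau}v_{n-1}$, and $z_n=\tilde\T V_{n+1}^\dagger\cdots V_M^\dagger\tilde\T|N,\Omega_\tau\ra$.

Each $z_n$ is nearly constant, so $\|\Pi_\tau^\perp E^\dagger z_n\|\le4\sigma_\tau$. Suppose that $\|w_n'\|\le4\eta$ and $\|w_n''\|\le16\eta$ for all $\tau$. Split the scalar product with $\Pi_\tau+\Pi^\perp_\tau$, and use $\la\tau\ra=0$ in the first part. The $n$-th term of (\ref{tele}) then has modulus at most
\[
\tfrac12\sigma_\tau^2\cdot16\eta+4\sigma_\tau\cdot4\eta\sigma_\tau=24\,\eta\,\sigma_\tau^2 .
\]
Since $\|H\|=2$, one may always take $\eta=1$.

For all but $2W-1$ values of $n$, the vector $v_{n-1}$ has the first form in (\ref{packet}). It then lies in the $H$-invariant space of vectors $\varphi\otimes\chi$, where $\varphi$ is the envelope over the sub-chains and $\chi\in\mathbb C^3$. Let $Y$ exchange $a_j$ and $b_j$ in each three-site sub-chain; it commutes with $H$. On this space $P(0)$ differs from $Y$ only by shifts of the envelope by one cell, so $\hat P-Y$ has norm at most $\pi/(W+1)+2\gamma$ there. Because
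\[
w_n(\tau)=U_n\big[Y+e^{iH\tau}(\hat P-Y)e^{-iH\tau}\big]v_{n-1},
\]
we may take $\eta=\pi/(W+1)+2\gamma$ for these terms, of which there are at most $K$. Summing, and using $\la\cos\sqrt2\tau\ra\ge1-\sigma_\tau^2$, we obtain
\be\label{indep}
\Big[1-\sigma_\tau^2\big(124\sqrt K+48\gamma K\big)\Big]\la\cos\theta\ra^{K+1}\ \le\ \Aopt\ \le\ \la\cos\theta\ra^{K+1}.
\ee

For comparison, the amplitude of the standard schedule is $\pm\prod_n\cos\theta_n\prod_n\cos^2(\tau_{n+1}-\tau_n)$, apart from two end factors \cite{BFK}. Take the case plotted in \cite{BFK}, with all errors independent and uniform in $[-\epsilon,\epsilon]$, and let $\epsilon\to0$ with $K\sigma^2\to\kappa$. By the law of large numbers the standard schedule gives $A\to e^{-5\kappa/2}$, whereas (\ref{indep}) gives $\Aopt\to e^{-\kappa/2}$. The attenuation length is five times larger, and no schedule does better. With timing errors alone, the useful length grows from order $\sigma_\tau^{-2}$ to at least order $\sigma_\tau^{-4}$.

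\subsection{Correlated noise}

Let now $q\in[0,1]$ be arbitrary. Timing errors are set aside until the end of this subsection. We define $\gamma$, together with an auxiliary number $u\geq0$, by
\be\label{rate}
\sinh\gamma=\frac{1-q^2}{2}\,u,\qquad \Big\la\frac{e^\gamma\cos\theta+q}{1-qu\cos\theta}\Big\ra=1+q .
\ee

To see that there is a solution, put $\lambda=e^\gamma+q(1+q)u=\cosh\gamma+\frac12(1+q)^2u$. The average in (\ref{rate}) increases strictly with $u$ while $qu<1$, and it is at most $1+q$ at $u=0$. The fraction is convex in $c$. By Jensen's inequality, its average is at least $1+q$ if $\lambda\la c\ra=1$, and larger if $\lambda\la c\ra>1$. So there is exactly one solution with $qu<1$, and it has $\lambda\le1/\la c\ra\le\sqrt2$. In particular,
\be\label{small}
\sinh\gamma\le\frac{1-q}{1+q}\Big(\frac1{\la c\ra}-1\Big),\qquad qu\le\frac{\sqrt2-1}2,\qquad (1-quc)^2>\frac58 .
\ee

The second equation in (\ref{rate}) can be written as $\la(\lambda c-1)/(1-quc)\ra=0$. For errors $\theta=\pm\epsilon$ it reduces to $e^\gamma-qe^{-\gamma}=(1-q)/\cos\epsilon$. For any law with $|\theta|\le\epsilon$ it gives $\lambda-1=\frac12\sigma^2[1+O(\epsilon^2)]$. Hence, uniformly in $q$,
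\be\label{weak}
\gamma=\frac{\sigma^2}2\,\frac{1-q}{1+q}\,\big[1+O(\epsilon^2)\big].
\ee

With this choice of $\gamma$, the operator $\B$ has a fixed vector. Set
\[
\Delta=(1+q)(1-quc),\qquad g_R=\frac{e^\gamma c+q}{\Delta},\qquad g_L=\frac s\Delta .
\]
Then $\la g_R\ra=1$ by (\ref{rate}), and $\la g_L\ra=0$ by symmetry. Using $(1-q^2)u=e^\gamma-e^{-\gamma}$ we find
\be\label{Tg}
\T g_R=\frac{1+qe^{-\gamma}c}{\Delta},\qquad \T g_L=\frac{qs}{\Delta},\qquad \M\binom{\T g_R}{\T g_L}=\binom{g_R}{g_L}.
\ee
Therefore $\B\Phi=\Phi$, where $\Phi$ has the components
\[
\Phi_R=\T^{1/2}g_R=\Omega+\sqrt q\,(g_R-1),\qquad \Phi_L=\T^{1/2}g_L=\sqrt q\,g_L .
\]
This vector is close to $(\Omega,0)$. Indeed, $q/(1+q)^2\le1/4$, and
\[
(1+q)\,\frac{dg_R}{dc}=\frac{e^\gamma+q^2u}{(1-quc)^2}\le\frac{8\sqrt2}5 .
\]
Bounding the variance of $g_R$ by its mean square distance from its value at $c=1$, and using $1-c\le\theta^2/2$, we get
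\be\label{close}
\|\Phi_R-\Omega\|^2\le\frac8{25}\la\theta^4\ra\le\frac{\sigma^2}5,\qquad \|\Phi_L\|^2\le\frac{2\sigma^2}5 .
\ee

Next we check that $\|\B\|\le1$. The case $q=0$ was treated above. For $q=1$ we have $\gamma=0$ and $\T=1$, and $\M$ is orthogonal. For $0<q<1$ we have $q\T^{-1}=1-(1-q)\Pi$, so the inequalities $\pm\B\le1$ are equivalent to
\[
(1-q)\Pi\le1\mp q\M .
\]
The matrices on the right have positive trace and determinant $(1-q^2)(1\mp quc)>0$, so they are positive definite. The conditions are thus equivalent to the $2\times2$ inequalities $(1-q)\la(1\mp q\M)^{-1}\ra\le1$.

The off-diagonal entries are odd in $\theta$ and average to zero. For the upper sign, the larger diagonal entry is $\la\T g_R\ra=1$. For the lower sign, it is
\[
\Big\la\frac{1+qe^\gamma c}{(1+q)(1+quc)}\Big\ra\le1 ,
\]
because $e^\gamma\le1+2\sinh\gamma\le1+u$. This proves $\|\B\|\le1$, so (\ref{upper}) applies.

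To approach this bound we send a flat packet of alternating sign at every second pulse. Take $W=\lfloor K/2\rfloor+1$ and $M=K+2W-1\le2K+1$, and set
\be\label{flat}
f_{2\ell}=h_{K+1+2\ell}=\frac{(-1)^\ell}{\sqrt W}\qquad(0\le\ell<W),
\ee
with all other entries zero. This choice does not depend on the noise.

In (\ref{open}), junction $j$ can now be occupied only at the pulses $n=j+1+2\ell$, where $\ell\ge0$ counts the backward steps made so far. Label the four amplitudes in (\ref{B}) by $(j,\ell)$ and multiply them by $(-1)^{j+\ell}$. The free evolution (\ref{swap}) becomes
\be\label{links}
R(j+1,\ell)=R'(j,\ell),\qquad L(j-1,\ell+1)=L'(j,\ell).
\ee
Since $\ell$ never decreases, only the rectangle $0\le j\le K$, $0\le\ell<W$ matters. It is a circuit with the contraction $\B$ at each node, ordered by $n$, and so it defines a contraction $\cal C$ from its inputs to its outputs.

There are $W$ inputs of type $R$, namely the $R(0,\ell)$. There are $W+K$ inputs of type $L$, namely the $L(K,\ell)$ and the $L(j,0)$ with $j<K$. Likewise there are $W$ outputs $R'(K,\ell)$ and $W+K$ outputs of type $L$. Let $x$ be the input, and $y$ the output, with $\Omega$ in every entry of type $R$ and zero in the others. Equations (\ref{open}), (\ref{aver}) and (\ref{flat}) give
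\be\label{overlap}
\la\psi^{\rm open}_N\ra=(-1)^{K+1}e^{-\gamma(K+1)}\,\frac{(y,{\cal C}x)}W .
\ee

Let $\tilde x$ and $\tilde y$ instead have $\Phi_R$ in every entry of type $R$ and $\Phi_L$ in every entry of type $L$. Placing $\Phi$ at all nodes solves both (\ref{B}) and (\ref{links}), so ${\cal C}\tilde x=\tilde y$. These vectors have equal norms and $\cal C$ is a contraction, so also ${\cal C}^\dagger\tilde y=\tilde x$. Moreover, $(x,\tilde x)=\|x\|^2=W$ and $\|\tilde x\|^2=W(1+r)$, and the same holds for $y$ and $\tilde y$. Here, by (\ref{close}) and $K<2W$,
\be\label{r}
r=\|\Phi_R-\Omega\|^2+\Big(1+\frac KW\Big)\|\Phi_L\|^2\le\frac75\,\sigma^2 .
\ee
Write $x=\tilde x/(1+r)+x'$ and $y=\tilde y/(1+r)+y'$. Then $x'\perp\tilde x$ and $y'\perp\tilde y$, and both have squared norm $Wr/(1+r)$. The cross terms vanish, and
\[
{\rm Re}\,(y,{\cal C}x)=\frac W{1+r}+{\rm Re}\,(y',{\cal C}x')\ \geq\ W\,\frac{1-r}{1+r}.
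\]

We have reached the main result. \emph{For every length $K$, every correlation $q\in[0,1]$ and every symmetric law of angle errors on $[-\pi/4,\pi/4]$,}
\be\label{main}
\boxed{\ \frac{5-7\sigma^2}{5+7\sigma^2}\;e^{-\gamma(K+1)}\ \le\ \Aopt\ \le\ e^{-\gamma(K+1)}\ }
\ee
\emph{with $\gamma$ given by (\ref{rate}). The lower bound needs at most $2K+1$ pulses.} The prefactor is at least $1-3\sigma^2$, and it exceeds $0.07$ over the whole range. Thus $\gamma$ is the exact optimal rate of attenuation. By (\ref{fid}), the best fidelity satisfies
\be\label{mainF}
\tfrac13\big(1-e^{-\gamma(K+1)}\big)\ \le\ 1-F_{\rm opt}\ \le\ \tfrac23\big(1-e^{-\gamma(K+1)}\big)+2\sigma^2 .
\ee

The standard schedule has $A=\la\prod_n\cos\theta_n\ra\le\la\cos^{K+1}\theta\ra$, by H\"older's inequality. For uniform or two-valued errors its useful length is therefore of order $\sigma^{-2}$ for every $q$. The optimal one is of order $\sigma^{-2}/(1-q)$.

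For $q=1$, Eq.~(\ref{mainF}) gives $F_{\rm opt}\ge1-2\sigma^2$ at every length. In the three-valued model of \cite{BFK}, where each of $\pm\epsilon$ has probability $p$, this replaces the long-chain fidelity $1-p$ by at least $1-4p\epsilon^2$. At the strongest noise plotted there, $\epsilon=p=1/2$, with $q=1$, Eq.~(\ref{r}) gives $r\le3\tan^2(1/4)$. Then $F>0.79$ for all $K$, while the standard fidelity tends to $1/2$. The example in the introduction follows from (\ref{fid}), (\ref{small}) and (\ref{main}), which give $\gamma<1.01\times10^{-6}$ and $A>0.988$, against $\cos^{10001}(0.02)\approx0.135$.

Finally we restore the timing errors. All the partial products in (\ref{jitter}), read from the right, are nearly constant. For such a vector $x$, Eq.~(\ref{proj}) gives $\|(1-\tilde\Pi)x\|\le4\sigma_\tau$, and so
\[
\|\Pi_\tau(\tilde\T-1)x\|=(1-q_\tau)\,\|\Pi_\tau(1-\tilde\Pi)^2x\|\le8(1-q_\tau)\sigma_\tau^2 .
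\]
Hence the component along $\Omega_\tau$ follows the evolution without timing errors, up to this amount per pulse. Its initial error is at most $\|\la e^{-iH\tau}\ra-1\|\le2\sigma_\tau^2$. Applying this to the schedule just constructed, we find
\be\label{both}
\Big[1-3\sigma^2-2\sigma_\tau^2-8(1-q_\tau)(2K+1)\sigma_\tau^2\Big]e^{-\gamma(K+1)}\le\Aopt\le e^{-\gamma(K+1)} .
\ee
When the two noises are weak and have comparable strengths and correlation times, the optimal length is still of order $\sigma^{-2}/(1-q)$.

\subsection{Gaussian noise with arbitrary correlations}

The factor $(1-q)/(1+q)$ in (\ref{weak}) is the minimum of the spectrum of the correlations $q^{|d|}$. To see that this is a general feature, let the $\theta_n$ form a centered stationary Gaussian process with
\[
\la\theta_n\theta_{n+d}\ra=\sigma^2C_d,\qquad C_d=\int_{-\pi}^{\pi}\frac{d\omega}{2\pi}\,S(\omega)\,e^{id\omega},\qquad C_0=1 .
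\]
We assume no timing errors, and denote by $S_{\min}$ the essential infimum of $S$.

The covariance matrix is at least $\sigma^2S_{\min}$ times the identity. In law, therefore, $\theta_n=\theta_n'+\xi_n$, where the $\xi_n$ are Gaussian with variance $\sigma^2S_{\min}$, independent of each other and of $\theta'$. Fix $\theta'$ and put $\gamma=\sigma^2S_{\min}/2$. Averaging over $\xi_n$ turns (\ref{pulse}) into $e^{-\gamma}P(\theta'_n)$, so that $\B$ is replaced by $e^{-\gamma}\M(\theta'_n)$. This is a contraction, because $\M$ is an orthogonal matrix multiplied on both sides by ${\rm diag}(e^{\gamma/2},e^{-\gamma/2})$. Hence, for all $K$ and $\sigma$,
\be\label{gaussup}
\Aopt\le e^{-(K+1)\sigma^2S_{\min}/2}.
\ee

Now fix $S$, and let $\sigma\to0$ with $K\sigma^2\to\kappa>0$. For fixed $\ell\ge\ell'$, the amplitude $G(K+1+2\ell,2\ell')$ is a sum over paths with $k=\ell-\ell'$ backward steps. A path which turns back at the pulses $n_i$ and forward again at $n_i+d_i$, with $d_1+\dots+d_m=k$, has the weight
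\[
(-1)^K\prod_n\cos\theta_n\ \prod_{i=1}^m\big(-\tan\theta_{n_i}\tan\theta_{n_i+d_i}\big).
\]
Since $C_d\to0$ as $d\to\infty$, Wick's formula shows that $\sum_n\theta_n\theta_{n+d}\to\kappa C_d$ in probability for each $d\ge0$. Also $\max_n|\theta_n|\to0$ in probability. Thus the product of cosines tends to $e^{-\kappa/2}$, and the tangents may be replaced by their arguments.

We may also sum over the $n_i$ freely and divide by $m!$. The terms added in this way have two overlapping backward runs, or one within $O(k)$ pulses of the start or the finish. Their total is at most a constant times $\max_n\theta_n^2\,(1+\sum_n\theta_n^2)^{k}$, which tends to zero. It follows that $(-1)^KG(K+1+2\ell,2\ell')\to{\cal G}_{\ell-\ell'}$ in probability, where
\[
{\cal G}(z)=\sum_{k\ge0}{\cal G}_kz^k=\exp\Big[-\kappa\Big(\frac12+\sum_{d\ge1}C_dz^d\Big)\Big].
\]
As $|G|\le1$, the averages converge as well. For $\ell<\ell'$ the amplitude vanishes.

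The function $-(2/\kappa)\ln|{\cal G}|$ is the Poisson integral of $S$, so $\sup_{|z|<1}|{\cal G}(z)|=e^{-\kappa S_{\min}/2}$. This supremum is the norm of the lower triangular Toeplitz matrix $({\cal G}_{\ell-\ell'})$, which represents multiplication by $\cal G$ on the Hardy space. The matrix is real, so its norm is approached on real unit vectors of finite support. Using these as $f_{2\ell'}$ and $h_{K+1+2\ell}$ in (\ref{open}), and recalling (\ref{gaussup}), we conclude that
\be\label{gauss}
\Aopt\ \longrightarrow\ e^{-\kappa S_{\min}/2}.
\ee
The standard schedule gives $e^{-\kappa/2}$ for every spectrum. Since $S$ has mean $1$, every spectrum other than the white one allows a strictly smaller loss.

\section{Discussion}

We have determined how far a qubit can be sent along the diamond chain with noisy pulses. For independent angle errors the standard schedule cannot be improved, although most of the loss due to timing errors can be avoided. For correlated angle errors a packet of alternating sign makes the reflections from successive pulses cancel. It attains the optimal rate (\ref{rate}) without any knowledge of the noise.

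The bounds concern a qubit encoded in the vacuum and one excitation, with no measurements or feedback. As in \cite{BFK}, the correlations are counted in pulses and not in elapsed time. If the noise also decorrelates during long waits, the version with gates on the end spins is the relevant one. It takes a time at most $3\pi(K+1)$, less than six times the standard one, and we have treated those gates as exact.

Two questions remain open. Equation (\ref{main}) fixes the transmitted entanglement up to a relative error $3\sigma^2$, but (\ref{mainF}) leaves a factor of two in the infidelity, because we have no sharp upper bound on $\la|\psi_N|^2\ra$. Also, correlated angle errors and timing errors favour different packets, so the exact rate when both are present is not fixed by (\ref{both}).

\end{document}
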